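# Ageing exponents of critical Ising spin glasses depend on the tail of the interaction distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical quench of Ising spin glasses with Bimodal, Gaussian and Laplacian interactions is solved at long times in a mean-field model that retains one short-range bond per spin. The first two distributions give $\lambda_c/z_c=5/4$ and $X_\infty=1/3$. For Laplacian bonds of width $J$ the result depends on $\alpha=T_c/(\sqrt2J)$. If $\alpha<5/4$, the autocorrelation exponent is $\lambda_c/z_c=\alpha$, the autoresponse exponent is strictly larger, and $X_\infty=0$. On the Bethe lattice the inequality $\lambda_c/z_c\le\alpha$ is proved directly. A scaling argument gives the corresponding criterion in dimensions 3 and 4.

## I. Introduction

A system quenched to a continuous transition ages. Its long-time behaviour is described by the dynamic exponent $z_c$, the autocorrelation exponent $\lambda_c/z_c$ and the limit fluctuation-dissipation ratio $X_\infty$, all normally regarded as universal.

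For Ising spin glasses (ISGs), with

$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j,\qquad S_i=\pm1,$$

Pleimling and Campbell [1] found numerically that all three change with the distribution of the $J_{ij}$ in dimensions 3 and 4. Later simulations support universality of the static exponents [2,3] and of $z_c$ [4].

The two ageing quantities have remained unsettled. With revised critical temperatures, Romá [5] obtained $\lambda_c/z_c=0.29(1)$ and $X_\infty\approx0.09$ for both Bimodal and Gaussian couplings in $d=3$. The Laplacian still gave $0.254(2)$ and $0.04(1)$, and the interpretation was left open.

Existing mean-field results concern models without strong bonds. They give $\lambda_c/z_c=5/4$ [6] and, for spherical spins, $X_\infty=1/3$ [7,8]. A recent preprint proves that the finite-size quench limit of the Sherrington–Kirkpatrick model is the same for Gaussian and Bimodal couplings [9].

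Here we derive the dependence of the ageing quantities on the distribution. It comes from rare strong bonds, which retain the sign given to them by the initial state. They contribute to correlations but hardly to the response. Related ideas appear in trap models [10], in rare-region bounds [11], in ferromagnets with an imposed power-law memory [12], and in ageing from long-range correlated initial states [13]. In our case both the memory and the persistent random field are generated by the couplings.

Section II defines the observables, and Section III gives the models and their ordering temperatures. We then treat infinite range (Section IV), the Bethe lattice (Section V) and finite dimensions (Section VI). Section VII assesses the assumptions.

## II. Definitions

Spins are independent and random at $t=0$. They then evolve at $T=T_c=1/\beta$ by heat-bath updates at unit rate. Thermal and disorder averages are written $\langle\cdots\rangle$ and $[\cdots]$. We define

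$$C(t,s)=[\langle S_i(t)S_i(s)\rangle],\quad R(t,s)=T\Big[\frac{\delta\langle S_i(t)\rangle}{\delta h_i(s)}\Big],\quad \rho(t,s)=\int_0^sR(t,u)\,du .$$

Dynamic scaling means that $s^bC$ and $s^b\rho$ become functions of $t/s$, where

$$b=(d-2+\eta)/2z_c. \tag{1}$$

In mean-field theory we quote $z_c=2/b$, the value at $d=6$, $\eta=0$. At fixed $s$ and large $t$,

$$C\sim t^{-\lambda_c/z_c},\qquad \rho\sim t^{-\lambda_R/z_c}.$$

As in Ref. [5], $X_\infty=\lim_{s\to\infty}\lim_{t\to\infty}\rho/C$.

Kernels are multiplied as operators on functions of $t>0$. Thus $Rf$ denotes $\int_0^tR(t,u)f(u)\,du$. The letter $A$ stands for positive constants that may change from line to line.

## III. Ordering temperatures

The Bimodal, Gaussian and Laplacian distributions are symmetric with variance $J^2$. The Laplacian has $P(|J_{ij}|>x)=e^{-\sqrt2x/J}$. Two spins locked by a strong bond reverse in a time $\tau\propto e^{2\beta|J_{ij}|}$, so

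$$P(\tau>t)\propto t^{-\alpha},\qquad \alpha=\frac{T}{\sqrt2J}. \tag{2}$$

For the other two distributions this probability falls faster than any power, and we set $\alpha=\infty$.

Let $v=\tanh\beta J_{ij}$. Expanding $v^2$ in powers of $e^{-2\beta|J_{ij}|}$ gives, for the Laplacian,

$$[v^2]=1-2\alpha+4\alpha^2\sum_{n\ge1}\frac{(-1)^{n+1}}{n+\alpha}. \tag{3}$$

This decreases with $\alpha$. It equals $3-4\ln2=0.227$ at $\alpha=1$ and $0.174$ at $\alpha=5/4$.

Our infinite-range model is

$$\mathcal H=-N^{-1/2}\sum_{i<j}I_{ij}S_iS_j-\sum_{a=1}^{N/2}J_aS_{2a-1}S_{2a}. \tag{4}$$

The $I_{ij}$ are unit Gaussians and the $J_a$ follow the distribution under study. Each spin thus has one short-range bond, and its other interactions are of mean-field type. As shown below,

$$T_c^2=1+[v^2]. \tag{5}$$

For Laplacian bonds, $\alpha<5/4$ when $J>0.61$ and $\alpha<1$ when $J>0.78$. At $J=1$, Eqs. (2), (3) and (5) give $T_c\approx1.13$ and $\alpha\approx0.80$.

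On a Bethe lattice of coordination number $k+1$, the transition is at $k[v^2]=1$ [14]. For the Laplacian this gives $\alpha<1$ for $k\le4$, $1<\alpha<5/4$ for $k=5$, and $\alpha>5/4$ for $k\ge6$.

## IV. Infinite range

### A. Long-time equations

For $N\to\infty$ the dynamic cavity method [15,16] reduces model (4) to a single pair. Spin 1 is updated in the field

$$J_aS_2(t)+\psi_1(t)+\beta\int_0^tR(t,u)S_1(u)\,du,$$

and similarly for spin 2. The $\psi_i$ are independent centred Gaussian processes with covariance $C$.

Let $\mathbf R$ and $\mathbf C$ be the $2\times2$ response and correlation matrices of the pair, so that $R=\frac12[\mathrm{tr}\,\mathbf R]$ and $C=\frac12[\mathrm{tr}\,\mathbf C]$. Write $R=1-G$, where $G$ is of order $t^{-b}$ on slowly varying functions. The Dyson equations are

$$\mathbf R=(\boldsymbol\chi^{-1}+\beta^2G+\mathbf V)^{-1},\quad \mathbf C=\mathbf R(\mathbf N+\beta^2C)\mathbf R^{\mathsf T},\quad \boldsymbol\chi=\begin{pmatrix}1&v\\v&1\end{pmatrix}. \tag{6}$$

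They define the irreducible vertices $\mathbf V$ and $\mathbf N$.

**Ordinary pairs.** Consider first pairs with $\tau\ll t$. We use the standard counting of slow lines [16,17]. Spin reversal symmetry requires an odd number of lines between two distant times, and irreducibility excludes a single line. The nonlocal parts of $\mathbf V$ and $\mathbf N$ therefore begin with $C^2R$ and $C^3$.

To the order needed, $\mathbf V$ is then a friction term plus a local function $\mathbf M(t)$. The vertex $\mathbf N$ is the white noise corresponding to that friction.

To estimate $\mathbf M$, take a lag $1\ll u\ll t$ and put $q=C(t,t-u)$. On shorter lags the pair is in equilibrium in a frozen field of variance $q$. Its integrated response is $\boldsymbol\chi-\beta^2q\boldsymbol\chi^2+O(q^2)$. On the same lags the fluctuation-dissipation theorem gives

$$C(t,t-u)+\int_{t-u}^tR(t,u')\,du'=1, \tag{7}$$

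that is, $G=q$. Substitution in Eq. (6) shows that $\mathbf M$ has no term of order $q$. Products of $\mathbf M$ and $G$ may therefore be dropped.

We now expand Eq. (6), using $\frac12\mathrm{tr}\,\boldsymbol\chi^2=1+v^2$ and $\frac12\mathrm{tr}\,\boldsymbol\chi^3=1+3v^2$:

$$1-G=1-\beta^2(1+[v^2])G+wG^2-\tau_0\partial_t-\mu(t),$$

$$C=\beta^2(1+[v^2])C-w(GC+CG^{\mathsf T})+2\tau_0\delta(t-s).$$

Here $w=\beta^4(1+3[v^2])$, $\tau_0$ is the mean friction and $\mu=\frac12[\mathrm{tr}\,\boldsymbol\chi\mathbf M\boldsymbol\chi]$. The linear terms cancel at the temperature (5).

**Strong pairs.** A pair with $\tau\gg1$ locks at its first update. It takes the initial sign of the spin not updated, whatever the other fields may be. Afterwards it is a two-state variable whose initial distribution is already the stationary one. At zeroth order in $G$, its correlation is $e^{-|t-s|/\tau}$ and its response is

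$$(1+\tau\partial_t)^{-1}=1-\tau\partial_t(1+\tau\partial_t)^{-1}.$$

The last operator is the time derivative of convolution with $e^{-t/\tau}$. Higher orders in $G$ carry an extra factor $t^{-b}$.

We average over $\tau$, include the ordinary friction as a short-time part, and absorb $w$. The result is

$$G^2=\mathcal D+\mu(t),\qquad GC+CG^{\mathsf T}=K(|t-s|), \tag{8}$$

where

$$\mathcal Df=\partial_t\int_0^tK(t-u)f(u)\,du,\qquad K(t)\propto[e^{-t/\tau}]\propto t^{-\alpha}\quad(t\to\infty).$$

The function $\mu$ is fixed by Eq. (7).

**Mode representation.** Introduce

$$R_p=(p^2+\mathcal D+\mu)^{-1},\qquad x_p=R_p\zeta,$$

where $\zeta$ is Gaussian with covariance $K(|t-s|)$. Since

$$\frac2\pi\int_0^\infty\frac{p^2\,dp}{(p^2+g_1^2)(p^2+g_2^2)}=\frac1{g_1+g_2},$$

Eqs. (8) are solved by

$$G=\frac2\pi\int_0^\infty(1-p^2R_p)\,dp,\quad G^{-1}=\frac2\pi\int_0^\infty R_p\,dp,\quad C=\frac2\pi\int_0^\infty p^2\langle x_p(t)x_p(s)\rangle\,dp. \tag{9}$$

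Inserting these in Eq. (7) and letting $u/t\to0$ gives

$$\Phi\equiv\int_0^\infty\big(p^2\langle x_p(t)^2\rangle-1\big)\,dp=0. \tag{10}$$

### B. The case $\alpha<1$

Here the tail of $K$ dominates. Choose the unit of time so that $K=t^{-\alpha}/\Gamma(1-\alpha)$. Then

$$\mathcal Dt^\nu=m_0(\nu)\,t^{\nu-\alpha},\qquad m_0(\nu)=\frac{\Gamma(1+\nu)}{\Gamma(1+\nu-\alpha)}.$$

Dynamic scaling requires $b=\alpha/2$ and $\mu=-\gamma K(t)$, with $\gamma$ a constant. Below, $K$ inside an operator product means multiplication by $K(t)$.

The operator $-\mathcal D$ generates a stable process that jumps backwards in time. $R_p$ is its Green function with killing rate $p^2+\mu$. Hence $R_p$ is non-negative, increases with $\gamma$ and decreases with $p$.

The function $m_0$ rises from $0$ to $\infty$ on $\nu>\alpha-1$. For $\gamma>0$ we can therefore define $\theta>\alpha-1$ and $m(\nu)$ by

$$m_0(\theta)=\gamma/\Gamma(1-\alpha),\qquad m(\nu)=m_0(\nu)-m_0(\theta).$$

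The representation

$$\frac1{m_0(\nu)}=\frac1{\Gamma(\alpha)}\int_0^1u^{\nu-\alpha}(1-u)^{\alpha-1}du$$

shows that $\theta$ is the only zero of $m$ with $\mathrm{Re}\,\nu\ge\theta$. For $\mathrm{Re}\,\nu>\theta$ we have $R_0t^{\nu-\alpha}=t^\nu/m(\nu)$.

Let $r_p$ denote $R_p$ at $\gamma=0$. In terms of Mittag-Leffler functions,

$$r_pt^\nu=\Gamma(1+\nu)\,t^{\nu+\alpha}E_{\alpha,1+\nu+\alpha}(-p^2t^\alpha).$$

These obey $|E_{\alpha,\alpha'}(-x)|\le A/(1+x)$ for $x\ge0$ [18]. Combining $R_p=r_p+\gamma r_pKR_p$ with $R_p\le R_0$ then gives

$$0\le R_pt^\nu\le\frac{A\,t^{\nu+\alpha}}{1+p^2t^\alpha}\qquad(\nu>\theta-\alpha). \tag{11}$$

**The constraint.** We show that Eq. (10) has exactly one solution $\gamma$, and that

$$\alpha-1<\theta<\alpha/2. \tag{12}$$

By scaling we may evaluate $\Phi$ at $t=1$. Write $\|x\|=\langle x^2\rangle^{1/2}$.

(i) All kernels are positive, so $\Phi$ increases strictly with $\gamma$ wherever it is finite.

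(ii) At $\gamma=0$ put $y_p=r_p\zeta$ and $\varphi_p=r_pK=E_{\alpha,1}(-p^2t^\alpha)$. The stationary solution of the same Langevin equation has variance $p^{-2}$. It is the sum of $y_p$ and an independent initial value multiplied by $\varphi_p$. Thus $\|y_p\|^2=(1-\varphi_p^2)/p^2$, and

$$\Phi(0)=-\int_0^\infty\varphi_p^2\,dp<0.$$

In particular $\|y_p\|\le1/p$ and $\|y_p\|\le At^{\alpha/2}$.

(iii) Suppose $\theta<\alpha/2$. Apply Eq. (11) with $\nu=-\alpha/2$ to $x_p=y_p+\gamma R_pKy_p$. This gives $\|x_p\|\le A/p$. Inserting that bound in $x_p=y_p+\gamma r_pKx_p$ gives $p\|x_p\|\le1+A\varphi_p$.

The integrand of Eq. (10) thus lies between $-\varphi_p^2$ and $A\varphi_p$. Since $\varphi_p\le A/(1+p^2)$, $\Phi$ is finite and continuous in this range.

(iv) The process $y_0$ has covariance proportional to $t^\alpha+s^\alpha-|t-s|^\alpha$. So $t^{-\alpha/2}y_0$ is stationary in $\ln t$, with positive integrable covariance. Its spectral density $\Sigma(\omega)$ is therefore continuous, with $\Sigma(0)>0$.

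From $x_0=y_0+\gamma r_0Kx_0$ we find $\|x_0(t)\|=Wt^{\alpha/2}$, where

$$W^2=\int\Sigma(\omega)\left|\frac{m_0(\alpha/2+i\omega)}{m(\alpha/2+i\omega)}\right|^2d\omega .$$

This diverges as $\theta\uparrow\alpha/2$, because the denominator acquires a zero at $\omega=0$. Moreover $x_p=x_0-p^2R_0x_p$ and $\|x_p\|\le\|x_0\|$, so

$$\|x_p(1)\|\ge W\big(1-p^2/m(3\alpha/2)\big).$$

As $m(3\alpha/2)$ stays bounded away from zero, $\Phi\to+\infty$.

Steps (i)–(iv) establish existence, uniqueness and Eq. (12).

**The response.** Homogeneity implies $Gt^\nu=g(\nu)t^{\nu-\alpha/2}$. The first of Eqs. (8) becomes

$$g(\nu)\,g(\nu-\alpha/2)=m(\nu). \tag{13}$$

By Eqs. (9) and (11), $G^{-1}t^\nu$ converges for $\mathrm{Re}\,\nu>\theta-\alpha$. In that half-plane $1/g(\nu+\alpha/2)$ is analytic, and it is positive on the real axis. Equation (13) then shows that $g(\nu)$ is analytic there too.

Using Eq. (13) twice gives

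$$g(\nu)=g(\nu+\alpha)\,\frac{m(\nu+\alpha/2)}{m(\nu+\alpha)}.$$

The rightmost singularity of $g$ is therefore a simple pole at $\nu=\theta-\alpha$. Its residue is nonzero, since $g(\theta)>0$ and $m(\theta-\alpha/2)<0$.

Now $-g(\nu)$ is the Mellin transform $\int_0^1R(1,u)u^\nu du$, regularized at $u=1$. Inverting it, we find for $t\gg s$

$$R(t,s)\simeq A_R\,s^{\alpha-\theta-1}t^{\theta-3\alpha/2},\qquad A_R=-\frac{g(\theta)\,m(\theta-\alpha/2)}{m'(\theta)}>0. \tag{14}$$

**The correlation.** Equation (9) can be written

$$C(t,s)=\frac2\pi\int_0^\infty p^2dp\int_0^tR_p(t,u)f_p(u)\,du,\qquad f_p(u)=\int_0^sK(|u-u'|)R_p(s,u')\,du'.$$

Fix $s$, let $t\to\infty$, and split the $u$ integral at $t/2$.

For $u>t/2$ we have $f_p(u)\simeq K(u)\,(R_p1)(s)$. At fixed $p$, the kernel $p^2R_p(t,u)$ concentrates at $u/t=1$ with unit weight. Equation (11) with $\nu=0$ justifies taking the limit under the $p$ integral. This part tends to $K(t)\,(G^{-1}1)(s)$.

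For $u<t/2$ we use $f_p\le f_0$, which bounds the contribution by $\int_0^{t/2}R(t,u)f_0(u)\,du$. The function $f_0$ is $O(u^{-\alpha})$ at large $u$ and $O(1+u^{-\theta})$ at small $u$, up to integrable logarithms. By Eqs. (12) and (14) the integral converges at $u=0$. Its size is

$$O\big(t^{\theta-3\alpha/2}+t^{-3\alpha/2}\ln t\big)=o(t^{-\alpha}).$$

We conclude that

$$C(t,s)\simeq K(t)\,(G^{-1}1)(s)=\frac{K(t)\,s^{\alpha/2}}{g(\alpha/2)},\qquad \frac{\rho}{C}\propto\Big(\frac st\Big)^{\alpha/2-\theta}\to0. \tag{15}$$

Thus $\lambda_c/z_c=\alpha$, $\lambda_R/z_c=3\alpha/2-\theta>\alpha$ and $X_\infty=0$. The numerical value of $\theta$ is not needed. The strict inequality (12) is sufficient.

### C. The case $\alpha>1$

Now $K$ is integrable. At leading order and in suitable units, $\mathcal D=\partial_t$ and the noise is $2\delta(t-s)$. Equations (8)–(10) reduce to those of the spherical model [7,8].

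With $\mu=-\theta/t$ and $\theta<1/2$, Eq. (10) reads $\Gamma(1-2\theta)/\Gamma(\frac12-2\theta)=0$. Hence $\theta=1/4$, and

$$R=\frac{(t/s)^{1/4}}{2\sqrt\pi\,(t-s)^{3/2}},\qquad C=\frac{2\,t^{1/4}s^{3/4}}{\sqrt\pi\,(t+s)(t-s)^{1/2}}. \tag{16}$$

Here $g(\nu)=\Gamma(\nu+\frac34)/\Gamma(\nu+\frac14)$. As a check, Eq. (14) continued to $\alpha=1$ gives $A_R=1/(2\sqrt\pi)$, in agreement with Eq. (16).

The tail of $K$ is a perturbation. It changes $\mathcal D+\mu$, acting on slow functions, by terms that decay faster than $1/t$. Their time integral converges, so they change the amplitude of the $t^{-5/4}$ law by a factor tending to one at large $s$. The direct response of the strong pairs decays as $t^{-1-\alpha}$ and is negligible.

In the correlation, however, the region $u>t/2$ again supplies the term $K(t)(G^{-1}1)(s)$. For $t\gg s\gg1$,

$$\rho\simeq\frac{2s^{3/4}}{3\sqrt\pi\,t^{5/4}},\qquad C\simeq\frac{2s^{3/4}}{\sqrt\pi\,t^{5/4}}+\frac{\Gamma(3/4)}{\Gamma(5/4)}\,K(t)\,s^{1/2}. \tag{17}$$

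For $\alpha\ge5/4$ this gives $X_\infty=1/3$. For $1<\alpha<5/4$ the second term dominates once $t/s\gg s^{(\alpha-1)/(5/4-\alpha)}$. Then $\lambda_c/z_c=\alpha$ and $X_\infty=0$.

In this intermediate range the order of limits matters. Taking $s\to\infty$ first at fixed $t/s$ recovers Eq. (16). For $\alpha<1$, both orders give $X_\infty=0$.

**Table I.** Critical parameters of model (4). The marginal point $\alpha=1$ is not treated.

| Bonds | $b$ | $z_c$ | $\lambda_c/z_c$ | $\lambda_R/z_c$ | $X_\infty$ |
|---|---|---|---|---|---|
| Bimodal, Gaussian | $1/2$ | $4$ | $5/4$ | $5/4$ | $1/3$ |
| Laplacian, $\alpha\ge5/4$ | $1/2$ | $4$ | $5/4$ | $5/4$ | $1/3$ |
| Laplacian, $1<\alpha<5/4$ | $1/2$ | $4$ | $\alpha$ | $5/4$ | $0$ |
| Laplacian, $\alpha<1$ | $\alpha/2$ | $4/\alpha$ | $\alpha$ | $3\alpha/2-\theta$ | $0$ |

At $J=1$ the Laplacian gives $\lambda_c/z_c\approx0.80$ and $X_\infty=0$. Bimodal and Gaussian bonds of the same variance give $5/4$ and $1/3$.

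## V. Bethe lattice

On a tree with independent couplings, one half of the exponent result can be proved without any expansion. For Laplacian couplings, at every temperature,

$$C(t,s)\ge A\,t^{-\alpha}\qquad(0\le s\le t,\ t\ge1). \tag{18}$$

A gauge transformation makes all couplings non-negative and leaves the initial distribution unchanged. Fix the couplings and the update times. Then $S_0(t)$ and $S_0(s)$ have zero mean. Both are increasing functions of the independent initial spins and heat-bath random numbers. Such functions are non-negatively correlated by the Harris inequality [19]. We may therefore discard any set of couplings and update times in a lower bound.

Choose a neighbour 1 of site 0 and a constant $M>0$. Keep the samples in which the other $2k$ bonds touching these sites are at most $M$, and

$$J_{01}>kM+\tfrac T2\ln(32t).$$

These samples have probability $At^{-\alpha}$. Keep also the update sequences in which site 1 is updated before site 0, and the two sites receive at most $8t$ updates up to time $t$. These sequences have probability at least $1/4$.

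Each update of either site aligns it with the other, except with probability at most $1/(32t)$. With probability at least $3/4$, therefore, $S_0$ never flips. The conditional correlation is at least $1/2$, which proves Eq. (18).

By Section III, Laplacian couplings thus give $\lambda_c/z_c\le\alpha<5/4$ for every coordination number from 3 to 6. The usual mean-field exponent is rigorously excluded on these lattices.

The remaining entries of Table I should carry over if the irreducible vertex $V$ is short-ranged in space. For a local vertex, the shift $\Delta$ of the inverse cavity response satisfies

$$\Delta_{x\to y}=V_x+\sum_{x'\ne y}v_{x'x}^2\big\{\Delta_{x'\to x}-(1-v_{x'x}^2)\Delta_{x'\to x}^2\big\}+\dots$$

The sum runs over neighbours of $x$. On averaging at $k[v^2]=1$, the linear terms cancel and leave $[\Delta^2]\propto[V]$. This has the form of the first of Eqs. (8).

## VI. Dimensions 3 and 4

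In finite dimensions we have only a scaling argument. Averaging over rare strong bonds adds a term proportional to $K(t-s)$ to the dynamic action. This term is linear in the two-time overlap field, whose scaling dimension is $(d-2+\eta)/2$.

The power-law tail is not renormalized by short-scale fluctuations, as in the ferromagnet of Ref. [12]. Its scaling eigenvalue is therefore $(d+2-\eta)/2-\alpha z_c$. If $z_0$ is the exponent for bounded couplings, the tail is relevant for

$$\alpha<\alpha_c=\frac{d+2-\eta}{2z_0},\qquad\text{and then}\quad z_c=\frac{d+2-\eta}{2\alpha}. \tag{19}$$

Pairs still frozen at time $t$ act as a static random field of variance proportional to $K(t)$. By time $s$, each has polarized a region whose total weight is the spin glass susceptibility, $s^{(2-\eta)/z_c}$. Hence

$$\delta C(t,s)\propto t^{-\alpha}s^{(2-\eta)/z_c},\qquad \frac{\lambda_c}{z_c}=\min\Big(\alpha,\frac{\lambda_R}{z_c}\Big). \tag{20}$$

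There is no corresponding term in $\rho$, so $X_\infty=0$ whenever $\alpha<\lambda_R/z_c$. At $d=6$, $\eta=0$ and $z_0=4$, these formulas agree with Eqs. (15) and (17).

In $d=3$, the values $\eta=-0.375(10)$ and $z_0=6.86(16)$ [3] give $\alpha_c\approx0.39$. The Laplacian has $T_c=0.815(5)$ [5], so $\alpha\approx0.58$. This exceeds both $\alpha_c$ and the Gaussian $\lambda_c/z_c\approx0.29$. The argument therefore places the pure Laplacian on the universal side.

The approach to that limit is slow. Relative to the leading term, Eq. (20) decays only as

$$s^{-0.18}(t/s)^{-0.29}.$$

Because it adds to $C$ and not to $\rho$, it lowers the measured values of both $\lambda_c/z_c$ and $X_\infty$. This is the direction of the Laplacian anomaly in Refs. [1,5].

In $d=4$, the Bimodal exponents and Laplacian $T_c$ of Ref. [1] give $\alpha_c\approx0.71$ and $\alpha\approx1.08$. The conclusion is the same. In either dimension, asymptotically different values should require a wider exponential tail relative to $T_c$.

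## VII. Discussion

The dependence of $\lambda_c/z_c$ and $X_\infty$ on the interaction distribution, proposed in Ref. [1] from finite-time data, emerges here as an asymptotic property of a solvable ISG. It comes with explicit values and a sharp threshold. The usual equality $\lambda_R=\lambda_c$ fails even though the initial spins are uncorrelated. For $1<\alpha<5/4$ the ageing quantities change while $b$ and $z_c$ keep their standard values, so agreement of the equilibrium dynamic exponents does not ensure universality of ageing.

The controlling parameter is the decay rate of the tail, in units of $T_c$. An arbitrarily small admixture of wide Laplacian bonds has the same asymptotic effect, since its weight enters only the amplitude of $K$. Such an admixture can leave the kurtosis almost unchanged.

Three limitations should be stated.

First, Eqs. (8) come from a long-time expansion of the cavity equations, and we have not bounded its remainder rigorously. The omitted terms are smaller by a factor $t^{-b}$ in the scaling regime. At $t\gg s$, those linking the two times are smaller by $C(t,s)^2$, or change only amplitudes.

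Second, we assume dynamic scaling, as the analyses in Refs. [1,5] do. For $\alpha<1$ we have shown that the self-similar solution exists and is unique. We have not proved that the microscopic dynamics converges to it. Inequality (18) is independent of both assumptions.

Third, Section VI is not a proof. It does not establish different exponents for the three original distributions on cubic or hypercubic lattices, and instead suggests that their observed differences are slow corrections. It does give a direct test: for an exponential tail with sufficiently small $\alpha$, $C(t,0)$ should decay as $t^{-\alpha}$ and $\rho/C$ should tend to zero.
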